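\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newcommand\FF{{\mathbb F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cdd}{cdd}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Branch-depth and contraction-deletion-depth\\ without representability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Branch-depth and contraction-deletion-depth are two ways of carrying the tree-depth of graphs over to matroids.
The former is minor-monotone and never exceeds the latter.
Bria\'nski, Kr\'al' and Pek\'arkov\'a proved that a representable matroid of branch-depth $k$
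is a minor of a matroid of contraction-deletion-depth $O(k4^k)$, and
they conjectured that some bound holds for all matroids.

We prove their conjecture with a nearly quadratic bound:
every matroid of branch-depth $k\ge 1$ is a minor of a matroid of contraction-deletion-depth
at most $k^2(\lceil\log_2 k\rceil+2)+1$.
This is best possible up to the logarithmic factor,
as we show that no bound smaller than $(k-2)^2$ holds,
even for matroids representable over any prescribed field.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Depth parameters measure how quickly a combinatorial object can be taken apart.
For graphs, the basic one is tree-depth, which underlies much of the theory of sparsity~\cite{NesO12}.
It can be described by a recursive procedure that removes vertices, and also by a shallow decomposition tree.
In other settings, the two kinds of description lead to different parameters, and
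a containment relation is needed to reconcile them.
For example, graphs of small rank-depth may have large tree-depth,
but they are vertex-minors of graphs of small tree-depth~\cite{HliKOO16}.
This paper establishes a statement of this kind for arbitrary matroids.

The matroid parameter based on shallow trees is \emph{branch-depth},
defined by DeVos, Kwon and Oum~\cite{DevKO20}; see~\cite{GolHMO21} for its obstructions.
The recursive one is \emph{contraction-deletion-depth},
which goes back to Ding, Oporowski and Oxley~\cite{DinOO95}.
It counts the rounds needed to break a matroid into single elements
when one element of each component is contracted or deleted in a round
(see Section~\ref{sec:notation} for the definitions).
Branch-depth is minor-monotone and is at most contraction-deletion-depth~\cite{DevKO20},
while contraction-deletion-depth is not minor-monotone and is unbounded on matroids of branch-depth two.

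Bria\'nski, Kr\'al' and Pek\'arkov\'a~\cite{BriKP24} showed that
taking minors accounts for the whole difference in the representable case:
an $\FF$-representable matroid of branch-depth $k$ is a minor of an $\FF$-representable matroid
of contraction-deletion-depth at most $2k(4^k-1)+1$.
They conjectured that some function of $k$ works for all matroids~\cite[Conjectures 1 and 2]{BriKP24}, and
they asked whether a quadratic function works for representable ones~\cite[Problem 3]{BriKP24}.

Later work concerns \emph{contraction$^*$-deletion$^*$-depth},
one of the parameters in the framework of Balab\'an, Hlin\v en\'y, Jedelsk\'y and Pek\'arkov\'a~\cite{BalHJP26}.
Here a round may apply any elementary projection or lift,
that is, it may add an auxiliary element and remove it at once in the opposite way.
As reported in~\cite{BalHJP26},
Bria\'nski, Hlin\v en\'y, Kr\'al' and Pek\'arkov\'a~\cite{BriHKP} proved that
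this parameter is functionally equivalent to branch-depth, with an at most quadratic dependence.
For a matrix, the auxiliary elements of all rounds can be collected in one larger matrix,
which leads to a quadratic bound in the representable case (see Proposition~\ref{prop:repr}).
For an abstract matroid, there is no such direct way of collecting them,
since even two single-element extensions of a matroid need not have a common extension~\cite{Oxl11}.
To our knowledge, the conjecture has remained open. We prove it.

\begin{theorem}
\label{thm:class}
The classes of matroids of bounded branch-depth are precisely
the subclasses of minor closures of classes of bounded contraction-deletion-depth.
\end{theorem}

The quantitative form of the theorem both drops the representability assumption from~\cite{BriKP24} and
replaces the exponential bound with a nearly quadratic one.

\begin{theorem}
\label{thm:bound}
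Let $k\ge 1$. Every matroid of branch-depth at most $k$ is a minor of a matroid $N$ with
\[\cdd(N)\le k^2\left(\lceil\log_2 k\rceil+2\right)+1.\]
\end{theorem}

Our second result shows that at most the logarithmic factor can be saved.
It also shows that the quadratic dependence in the result of~\cite{BriHKP} is optimal.

\begin{theorem}
\label{thm:lower}
For every field $\FF$ and every $k\ge 4$,
there is an $\FF$-representable matroid $M$ of branch-depth at most $k$ such that
every matroid containing $M$ as a minor has both
contraction-deletion-depth and contraction$^*$-deletion$^*$-depth at least $(k-2)^2$.
\end{theorem}

To see the idea behind Theorem~\ref{thm:bound}, consider the fat cycle discussed in~\cite{BriKP24},
the graphic matroid of a long cycle in which each edge is replaced by a large parallel class.
Deleting one whole parallel class leaves a direct sum of the others.
This takes many deletions, but the class is attached to the rest along a separation of small order, and
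so the same effect is obtained by deleting one suitably added element.
The general case turns out to be similar.
If every union of parts of a partition has connectivity at most $r$,
then contracting at most $r$ whole parts and deleting at most $r$ others leaves a direct sum of the remaining parts.
We imitate these two operations with $2r$ new elements.
The exceptional parts are then separated from each other by repeated halving, which costs the logarithmic factor.
To make the new elements compatible, we add them from the leaves of the decomposition towards its root,
in such a way that the elements added inside a part cannot be detected from outside it.

Section~\ref{sec:notation} fixes the notation.
The construction that adds new elements is the subject of Section~\ref{sec:lemma},
which ends with our main lemma (Lemma~\ref{lm:main}).
Theorems~\ref{thm:class} and~\ref{thm:bound} are derived in Section~\ref{sec:main},
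Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and
Section~\ref{sec:concl} lists two remaining questions.

\section{Notation}
\label{sec:notation}

We write $[n]$ for $\{1,\ldots,n\}$ and $X-Y$ for the difference of sets.
Given indexed sets $X_i$ and a set $I$ of indices, $X_I$ stands for $\bigcup_{i\in I}X_i$.
All matroids are finite, and our terminology follows~\cite{Oxl11}.
The ground set of $M$ is $E(M)$, and
$M/X$, $M\setminus X$ and $M|X$ denote contraction, deletion and restriction.
Contracting a loop is the same as deleting it.
Minors keep the names of their elements, and a component is identified with the restriction to it.

The \emph{connectivity} of a set $X$ in a matroid $M$ with ground set $E$ is
\begin{equation}
\lambda_M(X)=\rank_M X+\rank_M(E-X)-\rank M=\rank(M|X)-\rank\bigl(M/(E-X)\bigr).
\label{eq:lambda}
\end{equation}
The function $\lambda_M$ is submodular, and
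it is unchanged when $X$ is replaced by its complement or $M$ by its dual.
If $M'$ is obtained from $M$ by contracting and deleting $s$ elements in total, then
\begin{equation}
\lambda_M(X)-s\le\lambda_{M'}\bigl(X\cap E(M')\bigr)\le\lambda_M(X).
\label{eq:lambdaminor}
\end{equation}
These facts can be found in~\cite[Chapter 8]{Oxl11}.

The \emph{contraction-deletion-depth} $\cdd(M)$ equals $|E(M)|$ if $M$ has at most one element.
If $M$ is disconnected, it is the maximum of $\cdd$ over the components of $M$.
In the remaining case, it is one more than the minimum of $\cdd(M/e)$ and $\cdd(M\setminus e)$ over all $e\in E(M)$.
The parameter is invariant under duality, and its value on a direct sum is the maximum of its values on the summands.
For disjoint sets $C,D\subseteq E(M)$, we have
\begin{equation}
\cdd(M)\le\cdd(M/C\setminus D)+|C|+|D|.
\label{eq:cdd}
\end{equation}
It is enough to check this when one element is removed.
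The component containing that element obeys the bound by definition, and the other components are not affected.

If $f$ is an element of a matroid $M^+$, then $M^+/f$ is an \emph{elementary projection} of $M^+\setminus f$, and
$M^+\setminus f$ is an \emph{elementary lift} of $M^+/f$.
The \emph{contraction$^*$-deletion$^*$-depth}~\cite{BalHJP26} is defined like $\cdd$,
except that the minimum is taken over all elementary projections and lifts of $M$.
It is needed only in Section~\ref{sec:lower}.

Disjoint sets $X_1,\ldots,X_n\subseteq E(M)$ form an \emph{$r$-thin} family if $\lambda_M(X_I)\le r$ for all $I\subseteq[n]$.
The sets need not cover $E(M)$, and the connectivity is measured in the whole of $M$.
A \emph{$(d,r)$-decomposition} of $M$ is a tree $T$ of radius at most $d$ with at least one inner vertex,
whose leaves are the elements of $M$, such that for each inner vertex $v$,
the partition of $E(M)$ given by the components of $T-v$ is $r$-thin.
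The \emph{branch-depth} $\bd(M)$ is the least $k$ for which $M$ has a $(k,k)$-decomposition;
it is zero if $M$ has at most one element.

We use decompositions through the following recursive notion.
The \emph{$(0,r)$-sets} of $M$ are its one-element sets.
For $d\ge 1$, a \emph{$(d,r)$-set} is the union of an $r$-thin family of $(d-1,r)$-sets.

\begin{proposition}
\label{prop:decomp}
If $M$ has a $(d,r)$-decomposition and $r\ge 1$, then $E(M)$ is a $(d,r)$-set.
\end{proposition}

\begin{proof}
A one-element set has connectivity at most one, and so it is a $(j,r)$-set for every $j\ge 0$.
Root the decomposition at an inner vertex that is within distance $d$ of all vertices.
For each inner vertex, the sets of leaves below its children form an $r$-thin family.
By induction from the leaves upwards,
the leaves below a vertex at distance $j$ from the root form a $(d-j,r)$-set.
\end{proof}

\section{Main lemma}
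\label{sec:lemma}

We first say what it means for new elements to be undetectable from outside a set $X\subseteq E(M)$.
Let $N$ be a matroid that contains $M$ as a minor, and let $Z=E(N)-E(M)$ be the set of \emph{new elements}.
We call $N$ an \emph{enlargement of $M$ inside $X$} if
\[N\setminus(X\cup Z)=M\setminus X\qquad\mbox{and}\qquad N/(X\cup Z)=M/X.\]
In particular, $M$ is an enlargement of itself inside any set.

\begin{lemma}
\label{lm:enlarge}
Let $N$ be an enlargement of $M$ inside $X$, and let $Z$ be its set of new elements.
\begin{enumerate}[(a)]
\item Let $S\subseteq E(M)$. If $S\cap X=\emptyset$, then $\lambda_N(S)=\lambda_M(S)$.
      If $X\subseteq S$, then $\lambda_N(S\cup Z)=\lambda_M(S)$.
\item Every enlargement of $N$ inside a subset of $X\cup Z$ is an enlargement of $M$ inside $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S\cap X=\emptyset$, then the definition gives $N|S=M|S$ and $N/(E(N)-S)=M/(E(M)-S)$,
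so $\lambda_N(S)=\lambda_M(S)$ by \eqref{eq:lambda}.
The second claim of (a) follows by taking complements.

For (b), let $N'$ be an enlargement of $N$ inside $X'\subseteq X\cup Z$ with the set $Z'$ of new elements.
Deleting $(X\cup Z)-X'$ from both sides of $N'\setminus(X'\cup Z')=N\setminus X'$ gives
\[N'\setminus(X\cup Z\cup Z')=N\setminus(X\cup Z)=M\setminus X.\]
The same argument applies to contraction.
\end{proof}

All our new elements come from the next lemma, which places elements freely in the guts of a separation.
The construction is known.
It is a special case of Higgs's factorization of quotients~\cite{Hig68}, and
the single-element version is due to Geelen, Gerards and Whittle~\cite{GeeGW06}; see also~\cite{EhaNR26}.
What matters to us is that the result is an enlargement inside \emph{each} of the two sides.
The proof uses a standard argument on the minimum of two submodular functions~\cite{Lov83}.

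\begin{lemma}
\label{lm:guts}
Let $X\subseteq E(M)$ and $Y=E(M)-X$, and let $Z$ be a set of $\lambda_M(X)$ elements not in $E(M)$.
For each of the following two conditions, there is a matroid $N$ on $E(M)\cup Z$ that satisfies it and
is an enlargement of $M$ both inside $X$ and inside $Y$:
\begin{enumerate}[(a)]
\item $N\setminus Z=M$ and $N/Z=(M/Y)\oplus(M/X)$;
\item $N/Z=M$ and $N\setminus Z=(M|X)\oplus(M|Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The notion of an enlargement is self-dual, so it suffices to treat (a).
For $S\subseteq E(M)$ and $W\subseteq Z$, define
\begin{align*}
p(S\cup W)&=\rank_M S+|W|,\\
q(S\cup W)&=\rank_M(S\cup X)+\rank_M(S\cup Y)-\rank M.
\end{align*}
Both functions are submodular.
Adding an element of $X$ to $S$ affects only the second term of $q$, and
by submodularity it raises this term by no more than it raises $\rank_M S$.
The same holds for an element of $Y$ and the first term.
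Hence each of $p$ and $q$ grows by zero or one when an element is added, and $p-q$ is non-decreasing.

We claim that $\rho=\min\{p,q\}$ is the rank function of a matroid $N$.
We have $\rho(\emptyset)=0$, and $\rho$ grows by zero or one when an element is added.
The submodular inequality for sets $U$ and $V$ is clear if the same function attains the minimum at both.
Otherwise, we may assume that $\rho(U)=p(U)$ and $\rho(V)=q(V)$, and then
\begin{align*}
\rho(U)+\rho(V)&=(p-q)(U)+q(U)+q(V)\\
&\ge(p-q)(U\cap V)+q(U\cap V)+q(U\cup V)\ge\rho(U\cap V)+\rho(U\cup V).
\end{align*}

Let $S\subseteq E(M)$.
Submodularity for $S\cup X$ and $S\cup Y$ gives $q(S)\ge\rank_M S$, and so $N\setminus Z=M$.
Since $p(Z)=q(Z)$ and $p-q$ is non-decreasing, $\rho(S\cup Z)=q(S\cup Z)$. Therefore
\[\rank_{N/Z}S=\bigl(\rank_M(S\cup X)-\rank_M X\bigr)+\bigl(\rank_M(S\cup Y)-\rank_M Y\bigr),\]
which says that $N/Z=(M/Y)\oplus(M/X)$.
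Deleting $X$ from $N\setminus Z$ gives $M\setminus X$, and contracting $X$ in $N/Z$ gives $M/X$.
So $N$ is an enlargement of $M$ inside $X$ and, by symmetry, inside $Y$.
\end{proof}

We next introduce the property that is carried through our induction.
The \emph{depth} of an enlargement $N$ inside $X$ with the set $Z$ of new elements
is the largest contraction-deletion-depth of a minor of $N$ with ground set $X\cup Z$.
A matroid $M'$ \emph{agrees with $M$ on $X$} if $X\subseteq E(M')$ and
$\lambda_{M'}(S)=\lambda_M(S)$ for all $S\subseteq X$.
A set $X\subseteq E(M)$ is \emph{$t$-shallow} in $M$ if
every matroid that agrees with $M$ on $X$ has an enlargement inside $X$ of depth at most $t$.

The empty set is $0$-shallow, and one-element sets are $1$-shallow.
If two matroids agree on $X$, then a subset of $X$ is $t$-shallow in one of them exactly when it is $t$-shallow in the other.
This allows us to enlarge a matroid inside several disjoint sets in turn.

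\begin{lemma}
\label{lm:main}
Let $P_1,\ldots,P_m$, $m\ge 2$, be disjoint, possibly empty, $t$-shallow sets in a matroid $M$, and
let $R=\{2,\ldots,m-1\}$.
Suppose that
\[\lambda_M(P_1\cup P_J)=\ell\qquad\mbox{for every }J\subseteq R.\]
Then $X=P_1\cup\cdots\cup P_m$ is $(t+2\ell)$-shallow in $M$.
If $m=2$, then $X$ is $(t+\ell)$-shallow in $M$.
\end{lemma}

\begin{proof}
Every matroid that agrees with $M$ on $X$ also satisfies the assumptions of the lemma.
So it suffices to find an enlargement of $M$ itself inside $X$ with the required depth.
Let $O=E(M)-X$.

We start by enlarging $M$ inside the sets $P_j$ one at a time. Set $M_0=M$.
For $j\in[m]$, let $M_j$ be an enlargement of $M_{j-1}$ inside $P_j$ of depth at most $t$, and
let $Q_j$ consist of $P_j$ and the new elements of this enlargement.
To see that $M_j$ exists, note that the earlier enlargements were made inside sets disjoint from $P_j$,
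so $M_{j-1}$ agrees with $M$ on $P_j$ by Lemma~\ref{lm:enlarge}(a).

Let $L=M_m$. The sets $Q_1,\ldots,Q_m,O$ partition $E(L)$, and
$L$ is an enlargement of $M$ inside $X$ by Lemma~\ref{lm:enlarge}(b).
A union of parts either contains the part that is being enlarged or is disjoint from it.
Applying Lemma~\ref{lm:enlarge}(a) at each of the $m$ steps, we thus get
\begin{equation}
\lambda_L(Q_1\cup Q_J)=\ell\qquad\mbox{for every }J\subseteq R.
\label{eq:const}
\end{equation}

We claim that
\begin{equation}
\cdd\Bigl(\bigl(L/(Q_J\cup C)\bigr)\big|Q_j\Bigr)\le t
\qquad\mbox{for all $j\in[m]$, $J\subseteq[m]-\{j\}$ and $C\subseteq O$.}
\label{eq:pieces}
\end{equation}
The matroid $K$ in \eqref{eq:pieces} is obtained from $M_m$ in such a way that
each part other than $Q_j$ and $O$ is either wholly contracted or wholly deleted.
Suppose that $K$ is obtained in such a way from $M_i$ for some $i>j$,
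the parts of $M_i$ being $Q_1,\ldots,Q_i,P_{i+1},\ldots,P_m,O$.
We may remove $Q_i$ first.
As $M_i/Q_i=M_{i-1}/P_i$ and $M_i\setminus Q_i=M_{i-1}\setminus P_i$,
the matroid $K$ is obtained in such a way from $M_{i-1}$ as well.
Hence $K$ is a minor of $M_j$ with ground set $Q_j$, and \eqref{eq:pieces} follows from the choice of $M_j$.

Next, consider the two submodular functions on subsets $J$ of $R$ given by
\[\varphi(J)=\rank_L(Q_1\cup Q_J)\qquad\mbox{and}\qquad\psi(J)=\rank_L\bigl(E(L)-(Q_1\cup Q_J)\bigr).\]
Their sum is constant by \eqref{eq:const}, so both are modular.
In particular, $\varphi(R)-\varphi(\emptyset)=\sum_{j\in R}\bigl(\varphi(\{j\})-\varphi(\emptyset)\bigr)$.
This says that the rank of $Q_R$ in $L/Q_1$ is the sum of the ranks of the sets $Q_j$, $j\in R$, that is,
\begin{equation}
(L/Q_1)|Q_R=\bigoplus_{j\in R}\,(L/Q_1)|Q_j.
\label{eq:sum}
\end{equation}

We now add two sets of new elements.
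Let $N_1$ be given by Lemma~\ref{lm:guts}(b) for $L$ and the two sides $Q_1\cup Q_R$ and $Q_m\cup O$.
Its set $Z_1$ of new elements has size $\ell$ by \eqref{eq:const}.
Since $N_1$ is an enlargement of $L$ inside $Q_1\cup Q_R$,
it is an enlargement of $M$ inside $X$ by Lemma~\ref{lm:enlarge}(b).
For every partition of $O$ into sets $C$ and $D$, we have
\begin{equation}
(N_1/C\setminus D)\setminus Z_1=L|(Q_1\cup Q_R)\;\oplus\;(L/C)|Q_m.
\label{eq:N1}
\end{equation}
If $m=2$, then $R$ is empty and both summands are covered by \eqref{eq:pieces}.
By \eqref{eq:cdd}, the depth of $N_1$ as an enlargement of $M$ inside $X$ is then at most $t+\ell$.
This proves the last claim of the lemma.

For general $m$, we use that $N_1$ is also an enlargement of $L$ inside $Q_m\cup O$, a set disjoint from $Q_1$.
It follows that
\[\lambda_{N_1}(Q_1)=\lambda_L(Q_1)=\ell\qquad\mbox{and}\qquad N_1/(E(N_1)-Q_1)=L/(E(L)-Q_1).\]
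Let $N_2$ be given by Lemma~\ref{lm:guts}(a) for $N_1$ and the two sides $Q_1$ and $E(N_1)-Q_1$, and
let $Z_2$ be its set of $\ell$ new elements. Then
\[N_2/Z_2=L/(E(L)-Q_1)\;\oplus\;N_1/Q_1.\]
Since $N_2$ is an enlargement of $N_1$ inside $Q_1$, it is an enlargement of $M$ inside $X$.
For every partition of $O$ into sets $C$ and $D$, the equations \eqref{eq:N1} and \eqref{eq:sum} yield
\[(N_2/C\setminus D)/Z_2\setminus Z_1=
L/(E(L)-Q_1)\;\oplus\;\bigoplus_{j\in R}\,(L/Q_1)|Q_j\;\oplus\;(L/C)|Q_m.\]
Each summand has contraction-deletion-depth at most $t$ by \eqref{eq:pieces}.
So $\cdd(N_2/C\setminus D)\le t+2\ell$ by \eqref{eq:cdd}, and the depth of $N_2$ is at most $t+2\ell$.
\end{proof}

\section{Main result}
\label{sec:main}

Lemma~\ref{lm:main} asks for the connectivity to be constant on an interval of sets,
whereas a decomposition only guarantees that it is bounded.
The next lemma provides such an interval at the expense of a few exceptional parts.
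Its proof is the familiar argument that the connectivity between two sets is witnessed by small subsets;
compare~\cite{GeeGW07,OumS07}.

\begin{lemma}
\label{lm:interval}
Let $f$ be a submodular function on the subsets of $[n]$ with values in $\{0,\ldots,r\}$.
There are disjoint sets $A,B\subseteq[n]$, each of size at most $r$, such that
$f$ takes the same value on all sets $I$ with $A\subseteq I\subseteq[n]-B$.
\end{lemma}

\begin{proof}
For disjoint $A,B\subseteq[n]$, let $\kappa(A,B)$ be the minimum of $f(I)$ over $A\subseteq I\subseteq[n]-B$.
Let $\ell$ be the maximum of $f$.
A set attaining the maximum and its complement form a pair with $\kappa(A,B)=\ell$.
Among all pairs with this property, choose one with $|A|+|B|$ smallest.
Then $f(I)=\ell$ whenever $A\subseteq I\subseteq[n]-B$.

The function $g(S)=\kappa(S,B)$ on the subsets of $A$ is submodular:
if $I$ and $I'$ attain the minima for $S$ and $S'$,
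then $I\cup I'$ and $I\cap I'$ are admissible for $S\cup S'$ and $S\cap S'$, respectively.
By the choice of the pair, $g(A)-g(A-\{a\})\ge 1$ for each $a\in A$.
By submodularity, adding $a$ to any subset of $A-\{a\}$ raises $g$ by at least one.
Hence $|A|\le g(A)-g(\emptyset)\le r$.
The function $S\mapsto\kappa(A,S)$ on the subsets of $B$ is also submodular,
with the roles of $I\cup I'$ and $I\cap I'$ exchanged, and $|B|\le r$ follows in the same way.
\end{proof}

We can now prove our main result in terms of the two parameters of a decomposition.

\begin{theorem}
\label{thm:main}
Let $r\ge 1$. Every matroid $M$ that has a $(d,r)$-decomposition is a minor of a matroid $N$ with
\[\cdd(N)\le dr\left(\lceil\log_2 r\rceil+2\right)+1.\]
\end{theorem}

\begin{proof}
Let $h=\lceil\log_2 r\rceil$.
We show by induction on $d$ that every $(d,r)$-set $X$ of a matroid $M$ is $\bigl(dr(h+2)+1\bigr)$-shallow in $M$.
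This is enough, since $E(M)$ is a $(d,r)$-set by Proposition~\ref{prop:decomp}, and
the depth of an enlargement $N$ of $M$ inside $E(M)$ is $\cdd(N)$.

If $d=0$, then $X$ has one element and is $1$-shallow.
Let $d\ge 1$, and let $X_1,\ldots,X_n$ be an $r$-thin family of $(d-1,r)$-sets with union $X$.
By induction, each $X_i$ is $t$-shallow for $t=(d-1)r(h+2)+1$.

We first observe that $X_I$ is $(t+jr)$-shallow whenever $I\subseteq[n]$ and $|I|\le 2^j$.
This is clear for $j=0$.
For $j\ge 1$, split $I$ into sets $I'$ and $I''$ of size at most $2^{j-1}$, and
apply Lemma~\ref{lm:main} with $m=2$, $P_1=X_{I'}$, $P_2=X_{I''}$ and $\ell=\lambda_M(X_{I'})\le r$.

Now apply Lemma~\ref{lm:interval} to the function $f(I)=\lambda_M(X_I)$.
Let $A$ and $B$ be the resulting sets, and let $\ell=f(A)\le r$.
As $|A|,|B|\le r\le 2^h$, the sets $X_A$ and $X_B$ are $(t+hr)$-shallow.
Let $P_1=X_A$, let $P_2,\ldots,P_{m-1}$ be the sets $X_i$ with $i\notin A\cup B$, and let $P_m=X_B$.
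All of these sets are $(t+hr)$-shallow, and
$\lambda_M(P_1\cup P_J)=\ell$ for every $J\subseteq\{2,\ldots,m-1\}$.
By Lemma~\ref{lm:main}, their union $X$ is $(t+hr+2r)$-shallow, and $t+hr+2r=dr(h+2)+1$.
\end{proof}

The first two theorems of the introduction follow.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
A matroid with at most one element can serve as its own $N$.
Any other matroid of branch-depth at most $k$ has a $(k,k)$-decomposition, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Given a class of bounded branch-depth,
the matroids supplied by Theorem~\ref{thm:bound} for its members form a class of bounded contraction-deletion-depth
whose minor closure contains the given class.
Conversely, if $M$ is a minor of $N$, then $\bd(M)\le\bd(N)$ by~\cite[Proposition 5.3]{DevKO20} and
$\bd(N)\le\cdd(N)$ by~\cite[Theorem 5.2]{DevKO20}.
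\end{proof}

\section{Lower bound}
\label{sec:lower}

The matroids for Theorem~\ref{thm:lower} are built recursively,
by tying together many copies of the previous matroid in a highly connected way.
It takes many rounds to separate the copies, and we show that some copy is still intact after these rounds.

A \emph{successor} of a matroid $K$ is a matroid obtained from $K$
by one contraction, deletion, elementary projection or elementary lift.
In each case, the successor arises by contracting or deleting one element of a matroid $K^+$ that contains $K$ as a minor.
Matroids $H_1,\ldots,H_m$ with disjoint ground sets are \emph{stacked} in $K$
if $E(K)$ has a linear order in which each $E(H_i)$ is an interval, and
$H_i$ is obtained from $K$ by contracting all elements before this interval and deleting all elements after it.

\begin{lemma}
\label{lm:stack}
Let $H_1,\ldots,H_m$ be matroids without loops and coloops that are stacked in $K$, and let $K'$ be a successor of $K$.
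Then some $m-1$ of them are stacked in $K'$.
\end{lemma}

\begin{proof}
If $K=K^+/C\setminus D$, then $H_1,\ldots,H_m$ are stacked in $K^+$:
put $C$ at the beginning of the order and $D$ at its end.
So we may assume that $K'$ is $K/e$ or $K\setminus e$.
Reversing the order shows that the duals of $H_1,\ldots,H_m$ are stacked in the dual of $K$,
so we may further assume that $K'=K/e$.

Let $X_i=E(H_i)$, and let $C_i$ be the set of elements before $X_i$.
If $X_i$ comes before $X_j$, then $C_i\cup X_i\subseteq C_j$.
Hence at most one index $i$ satisfies $e\in\cl_K(C_i\cup X_i)-\cl_K(C_i)$.
Consider any other index $i$. Then $e\notin X_i$, because $H_i$ has no loops.
Moreover, $e$ either belongs to $C_i$ or is a loop or a coloop of $(K/C_i)|(X_i\cup\{e\})$.
In all cases $(K/(C_i\cup\{e\}))|X_i=H_i$, and so the order inherited by $K/e$ has the required property.
\end{proof}

We now describe the construction.
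Fix a field $\FF$ and an integer $r\ge 3$, and set $q=2^{r-2}$.
Let $\Gamma$ be the set of the $4q-1$ non-zero vectors of $\FF^r$ with all entries in $\{0,1\}$.
A subspace of dimension $j$ projects injectively onto some $j$ coordinates, and
so it contains at most $2^j-1$ vectors of $\Gamma$.
Consequently, any $q$ vectors of $\Gamma$ span a space of dimension at least $r-1$.

Let $d\ge 1$. For each word $u$ of length at most $d-1$ over the alphabet $\Gamma$, including the empty word $\varepsilon$,
take a copy $V_u$ of $\FF^r$, and write $g^u$ for the copy of $g\in\Gamma$ in $V_u$.
Define vectors in the direct sum of these spaces by
\[x_\varepsilon=0\qquad\mbox{and}\qquad x_{ug}=x_u+g^u.\]
Let $G_d$ be the matroid whose elements are the non-empty words $w$ of length at most $d$,
with $w$ represented by $x_w$.
For $d\ge 2$ and $g\in\Gamma$, let $X_g$ be the set of elements of length at least two that begin with $g$.

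\begin{lemma}
\label{lm:G}
The matroid $G_d$ is connected and has a $(d,r+1)$-decomposition. If $d\ge 2$, then the following also hold.
\begin{enumerate}[(a)]
\item Contracting all one-letter words gives $\bigoplus_{g\in\Gamma}H_g$,
      where $H_g$ has ground set $X_g$ and is isomorphic to $G_{d-1}$.
\item If both $S$ and $E(G_d)-S$ contain at least $q$ of the sets $X_g$, then $\lambda_{G_d}(S)\ge r-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unit vectors and the all-ones vector form a circuit that spans $\Gamma$, and $\Gamma$ has no zero vector.
So all one-letter words lie in one component.
Let $u$ be a non-empty word of length at most $d-1$, and let $a,b,c\in\Gamma$ be such that
$a$ and $b$ have disjoint supports and $c=a+b$. Then
\begin{equation}
x_u=x_{ua}+x_{ub}-x_{uc}.
\label{eq:circuit}
\end{equation}
These four vectors span a space of dimension three, and so they form a circuit.
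Each $g\in\Gamma$ occurs in some such triple $a,b,c$, so $ug$ lies in the same component as $u$.
Hence $G_d$ is connected.

Let $T$ be the rooted tree with an inner vertex $v_u$ for each word $u$ of length at most $d-1$,
where the children of $v_u$ are the leaves $ug$ and, if they exist, the inner vertices $v_{ug}$, for $g\in\Gamma$.
The radius of $T$ is at most $d$.
Let $S$ be the set of leaves of some of the subtrees rooted at the children of $v_u$, and
let $U$ be the sum of the spaces $V_w$ over the inner vertices $v_w$ of these subtrees.
The vectors representing $S$ lie in $\FF x_u+V_u+U$.
The vectors representing the other elements, and also those of $\FF x_u+V_u$, vanish on the coordinates of $U$.
So the spans of $S$ and its complement meet inside $\FF x_u+V_u$, and $\lambda_{G_d}(S)\le r+1$.
Every union of parts of the partition given by $T-v_u$ is such a set $S$ or the complement of one.
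Thus $T$ is a $(d,r+1)$-decomposition.

The one-letter words span $V_\varepsilon$, so contracting them amounts to discarding the coordinates of $V_\varepsilon$.
This gives (a).
By \eqref{eq:circuit}, the span of $X_g$ contains $g^\varepsilon$.
Under the assumption of (b), the spans of $S$ and its complement therefore each meet $V_\varepsilon$ in dimension at least $r-1$, and
so they meet each other in dimension at least $r-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r=k-1$ and $M=G_k$. Then $\bd(M)\le k$ by Lemma~\ref{lm:G}.
Let $\gamma$ be either of the two depth parameters in the statement, and
let $t_d$ be the least value of $\gamma$ on a matroid with a minor isomorphic to $G_d$.
We show that
\begin{equation}
t_d\ge t_{d-1}+r-2\qquad\mbox{for every }d\ge 2.
\label{eq:step}
\end{equation}
As $t_1\ge 1$, this gives $t_k\ge 1+(k-1)(k-3)=(k-2)^2$.

Let $N_0$ be any matroid with $G_d$ as a minor.
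We construct matroids $N_1,\ldots,N_{r-2}$ and sets $\Gamma=I_0\supseteq I_1\supseteq\cdots\supseteq I_{r-2}$
such that the following hold for each $s$:
\begin{enumerate}[(i)]
\item $|I_s|=4q-1-s$, and the matroids $H_g$, $g\in I_s$, are stacked in $N_s$;
\item if both $S$ and $E(N_s)-S$ contain at least $q$ of the sets $X_g$, $g\in I_s$, then $\lambda_{N_s}(S)\ge r-2-s$.
\end{enumerate}
Note that $|I_s|\ge 3q$ throughout, because $q\ge r-1$.
For $s=0$, property (i) holds because $\bigoplus_g H_g$ is a minor of $N_0$, and
(ii) follows from Lemma~\ref{lm:G}(b) and \eqref{eq:lambdaminor}.

Suppose that $N_s$ and $I_s$ have been constructed and $s\le r-3$.
Each set $X_g$, $g\in I_s$, lies in a single component of $N_s$, since $H_g$ is a connected minor of $N_s$.
If every component contained fewer than $q$ of these sets,
then some union of components would contain between $q$ and $2q$ of them.
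This union has connectivity zero, contrary to (ii).
So some component $K_s$ contains at least $q$ of the sets, and by (ii) fewer than $q$ of them lie outside $K_s$.

By the definition of $\gamma$, the matroid $K_s$ has a successor $K'_s$ with $\gamma(K'_s)=\gamma(K_s)-1$.
Let $N_{s+1}$ be obtained from $N_s$ by replacing the summand $K_s$ with $K'_s$.
Then $N_{s+1}$ is a successor of $N_s$, and Lemma~\ref{lm:stack} gives a set $I_{s+1}$ satisfying (i).
Let $N^+$ be a matroid that contains $N_s$ as a minor and from which $N_{s+1}$ arises by removing one element.
By \eqref{eq:lambdaminor}, every $S\subseteq E(N_{s+1})$ satisfies
\[\lambda_{N_{s+1}}(S)\ge\lambda_{N^+}(S)-1\ge\lambda_{N_s}(S)-1,\]
which gives (ii). This finishes the construction.

For $s<r-3$, the component $K_{s+1}$ contains at least $q$ of the sets $X_g$, $g\in I_{s+1}$.
It therefore cannot lie outside $E(K_s)$, and so it is a component of $K'_s$.
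Hence $\gamma(K_{s+1})\le\gamma(K_s)-1$.
Likewise, $K'_{r-3}$ contains $X_g$ for some $g\in I_{r-2}$, and so it has $H_g$ as a minor.
We conclude that
\[\gamma(N_0)\ge\gamma(K_0)\ge\gamma(K'_{r-3})+r-2\ge t_{d-1}+r-2,\]
which proves \eqref{eq:step}.
\end{proof}

For representable matroids, Theorem~\ref{thm:lower} is asymptotically tight up to a factor of two.
We regard the next proposition as the matrix form of the quadratic bound of~\cite{BriHKP} and claim no novelty for it.
We include a proof because we know that work only from the account in~\cite{BalHJP26}.

\begin{proposition}
\label{prop:repr}
An $\FF$-representable matroid of branch-depth at most $k$
is a minor of an $\FF$-representable matroid of contraction-deletion-depth at most $2k^2+1$.
\end{proposition}

\begin{proof}
Identify a representation with its row space $W\subseteq\FF^E$.
Deleting a set discards its coordinates, and
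contracting a set discards them after passing to the vectors that vanish on it.
Taking orthogonal complements exchanges the two operations and corresponds to matroid duality.
Let $\mu(W)$ be the least contraction-deletion-depth of the matroid of a space $U$ with $W=U/C\setminus D$ for some $C$ and $D$.
Then $\mu(W^\perp)=\mu(W)$ and $\mu(W_1\oplus W_2)\le\max\{\mu(W_1),\mu(W_2)\}$. We also have
\begin{equation}
|\mu(W)-\mu(W')|\le\dim W-\dim W'\qquad\mbox{whenever }W'\subseteq W\subseteq\FF^E.
\label{eq:mu}
\end{equation}
To see this, we may assume that $W'$ is the intersection of $W$ with the kernel of a linear form $\alpha$ on $\FF^E$.
Take an optimal $U$ for $W$, and append to each $u\in U$ a new coordinate $z$ equal to $\alpha(u|_E)$.
The resulting space $U^+$ satisfies $U^+\setminus z=U$ and $U^+/(C\cup\{z\})\setminus D=W'$.
So $\mu(W')\le\mu(W)+1$ by \eqref{eq:cdd}.
The same argument for $W^\perp\subseteq(W')^\perp$ gives $\mu(W)\le\mu(W')+1$.

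By Proposition~\ref{prop:decomp}, it suffices to show that $\mu(W)\le 2dr+1$ if $E$ is a $(d,r)$-set of the matroid of $W$.
We use induction on $d$, the case $d=0$ being trivial.
Let $X_1,\ldots,X_n$ be an $r$-thin family of $(d-1,r)$-sets with union $E$.
Choose $I\subseteq[n]$ that maximizes $\ell=\lambda(X_I)$, and let $X=X_I$ and $Y=E-X$.
The space $(W/Y)\oplus(W/X)$ is a subspace of $W$ of codimension $\ell\le r$.
In turn, $W/Y$ is a subspace of $\bigoplus_{i\in I}(W/Y)|X_i$, and the dimension of the latter space is
\[\sum_{i\in I}\bigl(\rank(Y\cup X_i)-\rank Y\bigr)
\le\sum_{i\in I}\bigl(\rank X-\rank(X-X_i)\bigr)\le\rank X=\dim(W/Y)+\ell.\]
The first inequality restates $\lambda(X-X_i)\le\lambda(X)$, and the second follows from submodularity.
By \eqref{eq:lambdaminor}, the set $X_i$ is a $(d-1,r)$-set of the matroid of $(W/Y)|X_i$.
Induction and \eqref{eq:mu} now give $\mu(W/Y)\le 2(d-1)r+1+r$.
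The same bound holds for $W/X$ by symmetry, and one more use of \eqref{eq:mu} gives $\mu(W)\le 2dr+1$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Let $F(k)$ be the least integer such that every matroid of branch-depth at most $k$
is a minor of a matroid of contraction-deletion-depth at most $F(k)$.
We have shown that $F(k)$ exists and that, for $k\ge 4$,
\[(k-2)^2\le F(k)\le k^2\left(\lceil\log_2 k\rceil+2\right)+1.\]
The logarithm enters only when the exceptional parts given by Lemma~\ref{lm:interval} are separated from each other, and
we do not know whether it is needed.
By Proposition~\ref{prop:repr}, matroids that force superquadratic growth would have to be non-representable.

\begin{problem}
Is $F(k)=O(k^2)$?
\end{problem}

Define $F_\FF(k)$ in the same way, with both matroids required to be $\FF$-representable.
Theorem~\ref{thm:lower} and Proposition~\ref{prop:repr} show that $(k-2)^2\le F_\FF(k)\le 2k^2+1$ for $k\ge 4$,
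so only the leading constant is left to be determined.

\begin{problem}
Does $F_\FF(k)/k^2$ converge, and if so, what is its limit?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BalHJP26}
J.~Balab\'an, P.~Hlin\v en\'y, J.~Jedelsk\'y and K.~Pek\'arkov\'a:
\emph{Measuring depth of matroids}, preprint arXiv:2604.04896 (2026).

\bibitem{BriHKP}
M.~Bria\'nski, P.~Hlin\v en\'y, D.~Kr\'al' and K.~Pek\'arkov\'a:
manuscript, as reported in~\cite{BalHJP26}.

\bibitem{BriKP24}
M.~Bria\'nski, D.~Kr\'al' and K.~Pek\'arkov\'a:
\emph{Branch-depth is minor closure of contraction-deletion-depth}, preprint arXiv:2402.16215 (2024).

\bibitem{DevKO20}
M.~DeVos, O.~Kwon and S.~Oum:
\emph{Branch-depth: Generalizing tree-depth of graphs}, European J. Combin. \textbf{90} (2020), 103186.

\bibitem{DinOO95}
G.~Ding, B.~Oporowski and J.~Oxley:
\emph{On infinite antichains of matroids}, J. Combin. Theory Ser. B \textbf{63} (1995), 21--40.

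\bibitem{EhaNR26}
M.~Ehatamm, P.~Nelson and F.~Rivera Oma\~na:
\emph{Modularity, extensions, and connectivity in infinite matroids}, preprint arXiv:2604.20778 (2026).

\bibitem{GeeGW06}
J.~Geelen, B.~Gerards and G.~Whittle:
\emph{Matroid $T$-connectivity}, SIAM J. Discrete Math. \textbf{20} (2006), 588--596.

\bibitem{GeeGW07}
J.~Geelen, B.~Gerards and G.~Whittle:
\emph{Excluding a planar graph from $GF(q)$-representable matroids}, J. Combin. Theory Ser. B \textbf{97} (2007), 971--998.

\bibitem{GolHMO21}
J.~P.~Gollin, K.~Hendrey, D.~Mayhew and S.~Oum:
\emph{Obstructions for bounded branch-depth in matroids}, Advances in Combinatorics 2021:4.

\bibitem{Hig68}
D.~A.~Higgs:
\emph{Strong maps of geometries}, J. Combin. Theory \textbf{5} (1968), 185--191.

\bibitem{HliKOO16}
P.~Hlin\v en\'y, O.~Kwon, J.~Obdr\v z\'alek and S.~Ordyniak:
\emph{Tree-depth and vertex-minors}, European J. Combin. \textbf{56} (2016), 46--56.

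\bibitem{Lov83}
L.~Lov\'asz:
\emph{Submodular functions and convexity}, in: Mathematical Programming: The State of the Art, Springer, 1983, 235--257.

\bibitem{NesO12}
J.~Ne\v set\v ril and P.~Ossona de Mendez:
\emph{Sparsity: Graphs, Structures, and Algorithms}, Springer, 2012.

\bibitem{OumS07}
S.~Oum and P.~Seymour:
\emph{Testing branch-width}, J. Combin. Theory Ser. B \textbf{97} (2007), 385--393.

\bibitem{Oxl11}
J.~Oxley:
\emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\end{thebibliography}

\end{document}
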